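# Exact splitting of a soliton after an interaction quench in the Calogero chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sudden change of the interaction splits a soliton of a one-dimensional fluid into a transmitted and a reflected packet. The hydrodynamic theory of this process applies to shallow solitons and short times. We solve the problem exactly for the infinite chain of classical Calogero particles, for every soliton velocity, every quench strength and all times. The particle positions are the zeros of a 3×3 determinant of contour integrals, in which the hydrodynamic transmission and reflection coefficients appear as exponents. From it we obtain the number, velocities and shapes of the outgoing solitons, and the transmitted mass at finite amplitude. Any increase of the coupling produces exactly one soliton in each direction. The hydrodynamic bulk velocities are upper bounds on the speeds of these two solitons. They also give the center-of-mass velocities of the packets through third order in the amplitude, and we compute the first correction.

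## I. Introduction

Sudden quenches are among the simplest ways to drive a many-body system out of equilibrium [1]. In one dimension they can act on solitons, whose controlled fission has recently been observed in an atomic gas [2].

Franchini, Gromov, Kulkarni and Trombettoni [3] proposed changing the interaction while a soliton is in motion, so that the sound velocity jumps from $c$ to $c'$. The hydrodynamic theory of this protocol was developed in [4]. For fluids with a power-law enthalpy and for the Calogero model, it predicts that a soliton of velocity $V=c(1+\nu)$ splits into two copies of itself, with weights and bulk velocities

$$T=\tfrac12\Big(1+\frac c{c'}\Big),\qquad R=\tfrac12\Big(1-\frac c{c'}\Big),\tag{1}$$

$$V_t=c'(1+T\nu),\qquad V_r=-c'(1+R\nu).\tag{2}$$

The derivation assumes $|\nu|\ll1$, neglects the interaction between the packets, and applies only until they deform.

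These restrictions have been lifted for several field equations with a 2×2 scattering problem: Gross–Pitaevskii [5], Korteweg–de Vries, sine-Gordon and attractive nonlinear Schrödinger [6,7]. We know of no such solution for the Calogero model, which served in [3,4] as the microscopic test of universality. Its soliton quenches have been studied numerically [3,4,8]. Its kinetic theory identifies quasiparticles with Lax eigenvectors [9], but does not resolve the scale of a soliton. Soliton resolution has recently been proved for the Benjamin–Ono equation [10], which describes only one chirality of the chain at small amplitude.

In this work we solve the quench for the Newtonian dynamics of the infinite Calogero chain, with no continuum or small-amplitude approximation. We obtain the finite-amplitude replacements of (1) and (2) and determine what the two packets eventually become.

We use the projection method of Olshanetsky and Perelomov [11] and Calogero's representation of the derivative by Lagrange interpolation [12]. The closest technical precedent is the solution of the Benjamin–Ono equation with rational data by Blackstone, Gassot, Gérard and Miller [13]. They also turn an operator formula into a first-order differential equation, and then into determinants of contour integrals. Here both chiralities and the discreteness of the chain must be kept.

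Section II introduces the chain and its solitons. Section III presents the solution and its consequences, which are discussed in Section IV. The appendices contain the technical parts of the proofs.

## II. The Calogero chain

The equations of motion are

$$\ddot x_j=2g^2\sum_{k\ne j}(x_j-x_k)^{-3},\qquad j\in\mathbb Z,\tag{3}$$

and the sound velocity at density $\rho_0$ is $c=\pi g\rho_0$. At $t=0$ the coupling jumps from $g$ to $g'$. We choose units with $\pi\rho_0=g'=1$. The lattice spacing is then $\pi$, while $c'=1$ and $c=g=T-R$.

The Calogero soliton was found in the continuum in [14] and in a trap in [15]. Ingimarson and Pego [16, Theorem 1] proved that for every $V>c$ the relation

$$x_j+\theta+\arctan\frac{x_j-Vt}{b}=\pi\big(j+\tfrac12\big)\tag{4}$$

defines an exact solution of (3). Here and below

$$v=\frac Vc=1+\nu,\qquad b=\frac1{v^2-1},\qquad B=vb=\sqrt{b(b+1)},\qquad \epsilon=\frac{v-1}{v+1}.$$

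The soliton carries one excess particle, and $\theta$ fixes its position relative to the lattice. At the time of the quench the particles sit at the zeros of

$$A(z)=b\cos(z+\theta)-z\sin(z+\theta)=\tfrac12\sum_\pm(b\pm iz)e^{\pm i(z+\theta)}.\tag{5}$$

There are no complex zeros, because the two terms of the sum have different moduli off the real axis. Differentiating (4) and using $A''=-A-2\cos(z+\theta)$, we find at $t=0$

$$\dot x_j=\frac{gB}{x_j^2+B^2},\qquad \frac{A''(x_j)}{2A'(x_j)}=\frac{x_j}{x_j^2+B^2}.\tag{6}$$

From the initial positions we build the following operators on $\ell^2(\mathbb Z)$:

$$X=\mathrm{diag}(x_j),\qquad P=\frac B{X^2+B^2},\qquad K_{jk}=\frac{i(1-\delta_{jk})}{x_j-x_k},\qquad L_a=K+(2a-1)P.$$

By (6), the Lax operator after the quench is

$$L=K+gP=L_T=T\,L_1+R\,L_0 .\tag{7}$$

The operators $L_1$ and $L_0$ describe solitons of the new chain with velocities $v$ and $-v$. Thus the hydrodynamic superposition with weights $T$ and $R$ is exact at the level of Lax operators.

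The positions $x_j(t)$ are the eigenvalues of $X+tL$, and the essential spectrum of $L$ is $[-1,1]$ (Appendix A).

## III. The quench protocol

### A. Solution at all times

To a vector $\varphi\in\ell^2$ we associate

$$G(z)=\sum_j\frac{\varphi_j}{z-x_j},\qquad f(z)=A(z)G(z).$$

The function $f$ is entire. Expanding it at $x_j$ and using (6) gives

$$A'(x_j)(L\varphi)_j=i\Big[f'-\frac{z+igB}{z^2+B^2}f\Big]_{z=x_j}=i\,\frac{(hf)'}{h}\Big|_{z=x_j},\tag{8}$$

where

$$h(z)=(z-iB)^{-T}(z+iB)^{-R}.$$

Since $T+R=1$, $h$ is single valued outside the cut $[-iB,iB]$. We take the branch with $h\sim1/z$.

Set $s=\xi/t$ and $E(z)=e^{isz-iz^2/2t}$. By (8), the equation $(X+tL)\varphi=\xi\varphi$ says that $(Ehf)'$ vanishes at every zero of $A$. This leads to

$$(Ehf)'=E\,h\,A\sum_{n=0}^2\alpha_nq_n,\qquad (q_0,q_1,q_2)=\Big(1,\frac T{z-iB},\frac R{z+iB}\Big),\tag{9}$$

with constants $\alpha_n$.

Let $C_0$ be a counterclockwise loop around the cut. Let $C_1$ and $C_2$ be the rays leaving $-iB$ in the directions $e^{3\pi i/4}$ and $e^{-i\pi/4}$. Integrals are continued analytically in $R$ when they diverge at $-iB$ (finite part).

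*For every $t>0$, $V>c$ and $c'\neq c$, the particle positions are exactly the zeros in $\xi$ of*

$$D(\xi,t)=\det\Big[\int_{C_m}e^{i\xi z/t-iz^2/2t}\,h(z)A(z)q_n(z)\,dz\Big]_{m,n=0}^{2}.\tag{10}$$

Both directions of this statement are proved in Appendix B.

### B. The outgoing state

The long-time behavior is governed by a single function. Let $J_1=e^{-B\kappa}M(R,1,2B\kappa)$, where $M$ is Kummer's function. It solves

$$(\kappa J')'+(gB-B^2\kappa)J=0.\tag{11}$$

Let $J_2=J_1\ln\kappa+(\text{real entire function})$ be a second solution, so that $\kappa(J_1J_2'-J_1'J_2)=1$. For any solution $J$ define the two-component vectors

$$\begin{aligned}\mathbf w_+[J]&=\big((1+\epsilon)TJ-\epsilon\kappa(BJ-J'),\ (1+\epsilon)RJ+\kappa(BJ+J')\big)_{\kappa=\lambda+1},\\ \mathbf w_-[J]&=\big(\kappa(BJ-J')-(1+\epsilon)TJ,\ -(1+\epsilon)RJ-\epsilon\kappa(BJ+J')\big)_{\kappa=\lambda-1}.\end{aligned}\tag{12}$$

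With $\wedge$ denoting the 2×2 determinant, the secular function is

$$\Delta(\lambda)=\mathbf w_+[J_1]\wedge\mathbf w_-[J_2]+\mathbf w_-[J_1]\wedge\mathbf w_+[J_2]+4\epsilon B\,(gv-\lambda)\cos2\theta .\tag{13}$$

It is analytic outside $[-1,1]$. Appendix C shows that its zeros $V_n$ are simple and are the eigenvalues of $L$ outside $[-1,1]$. It also shows that $\Delta(s\pm i0)\ne0$ for $-1<s<1$. We can therefore define

$$\mathcal T(s)=\frac1\pi\arg\Delta(s+i0),\tag{14}$$

where the argument is continuous in the upper half plane and is measured from its value at large positive $s$. This function plays the role of Krein's spectral shift.

Steepest descent applied to (10) gives the following as $t\to\infty$ (Appendix D).

*Near $x=V_nt$ the chain converges, with error $O(1/t)$, to the exact soliton (4) with velocity $V_n$, width $b_n=1/(V_n^2-1)$ and a constant shift of its center. On all other rays $s=x/t\ne\pm1$ it converges to a displaced perfect lattice:*

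$$x_j(t)=\pi j-\theta+\pi\,\mathcal T(x_j/t)+\begin{cases}O(t^{-1/2}),&|s|<1,\\ O(t^{-1}),&|s|>1.\end{cases}\tag{15}$$

The errors in (15) are uniform on compact sets of such rays.

A displacement by $\mathcal T$ spacings means that $\mathcal T(s)$ excess particles lie to the right of the ray. Hence $\mathcal T(0)$ and $1-\mathcal T(0)$ are the exact transmission and reflection coefficients. The bulk velocities are the mean values of $s$ in the mass distribution $-d\mathcal T$ on each side:

$$V_t=\frac{\int_0^\infty\mathcal T\,ds}{\mathcal T(0)},\qquad V_r=-\frac{\int_{-\infty}^0(1-\mathcal T)\,ds}{1-\mathcal T(0)}.\tag{16}$$

Equations (14) and (16) replace (1) and (2) at finite amplitude.

### C. Number of solitons

Let $N(a)$ be the number of eigenvalues of $L_a$ above $1$. Since $L_T=-\overline{L_R}$, there are $N(T)$ transmitted and $N(R)$ reflected solitons. Appendix E proves the following counting rule.

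*For every $\theta$, $N(a)$ is the number of points in $[0,a)$ at which the function*

$$F(a)=a(1-a)\big[M(2-a,2,4B)+\epsilon\,M(1-a,2,4B)\big]\tag{17}$$

*changes sign. Moreover, $N(a)\le\lceil a\rceil$ for $a>0$, and $N(a)=0$ for $a\le0$.*

The bracket in (17) is positive for $a\le1$. For every initial velocity we therefore have:

| Quench | Transmitted solitons | Reflected solitons |
|---|---|---|
| $c'>c$ | 1 | 1 |
| $c/3\le c'<c$ | 2 | 0 |
| $c'<c/3$ | from 2 to $\lceil T\rceil$, as given by (17) | 0 |

Both extremes occur in the last row. For fast solitons $B\to0$, the bracket tends to 2, and the count is 2. For shallow solitons it is $\lceil T\rceil$, as shown below.

For $c'>c$, (7) is a convex combination. The spectra of $L_1$ and $L_0$ are $[-1,1]\cup\{v\}$ and $[-1,1]\cup\{-v\}$ (Appendix C). The velocities $V_\pm$ of the two outgoing solitons thus satisfy, at any amplitude,

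$$1<V_+\le1+T\nu,\qquad 1<-V_-\le1+R\nu .\tag{18}$$

The upper bounds are precisely the hydrodynamic speeds (2).

### D. Shallow solitons

We now let $\nu\to0$ at fixed $c'/c\ne1$ and restore $c'$. Appendix F shows that, for $|s|<c'$, the difference $\mathcal T(s)-T$ vanishes faster than any power of $\nu$. The coefficients (1) are therefore exact to all orders in the amplitude. The bulk velocities (16) are

$$V_t=c'\Big[1+T\nu+\frac{TR^2}8\nu^4+O(\nu^5)\Big],\qquad V_r=-c'\Big[1+R\nu+\frac{RT^2}8\nu^4+O(\nu^5)\Big].\tag{19}$$

The terms of order $\nu^2$ and $\nu^3$ cancel.

The solitons, in contrast, depart from (2) already at first order. There are $\lceil T\rceil$ transmitted solitons, with

$$V_n=c'\big[1+\zeta_n\nu+O(\nu^2)\big],\qquad U(-T,1,\zeta_n)=0,\quad \zeta_n>0,\tag{20}$$

where $U$ is Tricomi's function. The reflected soliton follows from $T\to R$ and $c'\to-c'$. The leading order of (20) agrees with the known Benjamin–Ono spectrum of a Lorentzian profile [17], which provides an independent check of (13).

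## IV. Discussion & conclusions

We have solved the soliton quench in a microscopic model for all amplitudes and times. The hydrodynamic predictions of [3,4] prove more accurate than their derivation suggests: the weights are correct to all orders in $\nu$, and the bulk velocities through $\nu^3$.

The late stage cannot be inferred from the short-time theory. That theory gives a subsonic reflected peak, and a subsonic transmitted peak when $c'>2c$ [4]. By (15) these peaks are transient, since the chain becomes uniform on every subsonic ray, while a supersonic soliton survives on each side. The outcome also differs from that of the Gross–Pitaevskii equation, where an integer ratio $c'/c$ yields $2c'/c-1$ solitons [5]. In the Calogero chain any increase of the coupling yields exactly two.

Our results concern the classical chain without a trap, and we make no claim about non-integrable fluids. Formula (10) also holds at the sound fronts $x=\pm c't$, but we have not extracted its asymptotics there.

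## Appendix A: Lax dynamics of the infinite chain

Write the initial positions as $x_j=\pi j-\theta+u_j$. The $u_j$ decrease from $\pi$ to $0$, so $\sum_j(u_{j+n}-u_j)^2\le\pi^2n$. Hence $K$ differs by a Hilbert–Schmidt operator from its value on the perfect lattice, whose Fourier symbol is $1-k/\pi$ for $0<k<2\pi$. Since $P$ is compact, $L_a$ is bounded and self-adjoint, with essential spectrum $[-1,1]$.

The force in (3) is locally Lipschitz in the sup norm on uniformly separated configurations, so there is a unique local solution. Along it, let $W$ be the bounded matrix with off-diagonal entries $-(x_j-x_k)^{-2}$ and zero row sums. The usual identities [11]

$$\dot X+i[W,X]=L,\qquad \dot L+i[W,L]=0$$

hold, because all sums converge absolutely.

The unitary solution of $\dot{\mathcal U}=-iW\mathcal U$ with $\mathcal U(0)=1$ preserves the domain of $X$, because $[W,X]$ is bounded. Thus $\mathcal U^\dagger L(t)\mathcal U=L(0)$ and $\mathcal U^\dagger X(t)\mathcal U=X(0)+tL(0)$. The conserved norm of $L$ bounds all velocities and inverse distances, so the solution is global.

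## Appendix B: From eigenvectors to contour integrals

Let $T\ge\frac12$ and $T\ne1$. We use the circles $|z+\theta|=\pi(k+\frac12)$ with $k$ a large integer. On them $|A|\ge C|z|e^{|\mathrm{Im}z|}$ and $A'/A$ is bounded. Also $G$ and $G'$ tend to zero on them for any $\varphi\in\ell^2$.

*An eigenvalue is a zero of $D$.* Let $(X+tL)\varphi=\xi\varphi$ and define

$$Q=\frac{(Ehf)'}{EhA}=G'+\Big(\frac{A'}A+\frac{h'}h+is-\frac{iz}t\Big)G.\tag{B1}$$

By (8), the only singularities of $Q$ are simple poles at $\pm iB$. Since $X\varphi\in\ell^2$, the function $zG=\sum\varphi_j+\sum x_j\varphi_j/(z-x_j)$ is bounded on the circles. Liouville's theorem then gives (9).

The function $Ehf$ is single valued outside the cut, vanishes at the far ends of $C_1$ and $C_2$, and has zero finite part at $-iB$. It is not constant, so $\alpha\neq0$. Integrating (9) over the three contours gives $D=0$.

*A zero of $D$ is an eigenvalue.* Take a null vector $\alpha$ and set

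$$Q=\sum_n\alpha_nq_n,\qquad \Phi(z)=\int_{-iB}^zEhAQ\,dy,\qquad f=\frac\Phi{Eh}.$$

Termwise integration shows that $f$ is analytic at $-iB$. The condition on $C_0$ makes it single valued outside the cut.

The function $f$ solves a linear equation that is singular only at $\pm iB$, so it continues across the cut from either side. The two continuations agree near $-iB$, and hence along the whole cut. Since $T>0$, $f$ is bounded near $iB$. It is therefore entire.

By the other two conditions, $\Phi$ vanishes at the far ends of both rays. For $\pi/4\le\arg z\le5\pi/4$ we compute $\Phi$ along $y=z+\tau e^{3\pi i/4}$, and in the opposite half plane along $y=z+\tau e^{-i\pi/4}$. On these paths $|y|\ge|z|$ and

$$|e^{-iy^2/2t}|\le|e^{-iz^2/2t}|\,e^{-\tau^2/2t}.$$

One integration by parts for each exponential in (5) gives $|\Phi|\le C|E|e^{|\mathrm{Im}z|}/|z|$. Hence

$$|f(z)|\le Ce^{|\mathrm{Im}z|}.\tag{B2}$$

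It follows that $f/A=O(1/z)$ on the circles. So $f/A=\sum\varphi_j/(z-x_j)$, with $\varphi_j=f(x_j)/A'(x_j)=O(1/|j|)$. Evaluating (9) at $x_j$ gives $(X+tL)\varphi=\xi\varphi$.

*The stationary problem.* For $L\varphi=\lambda\varphi$ with complex $\lambda\notin[-1,1]$, take $E=e^{i\lambda z}$. The term $iz/t$ is absent from (B1), so $Q\to0$ and $\alpha_0=0$. We use $C_0$ and one ray from $-iB$ along which both $e^{i(\lambda\pm1)z}$ decay. For $\lambda>1$ this is $C_1$, and for $\lambda<-1$ it is $C_2$.

Each piece of $\Phi$ is now an exponential integral $\int^ze^{i\kappa y}m(y)\,dy$, with $m=O(1/y)$ analytic at infinity. Integration by parts shows that it is $O(|e^{i\kappa z}/z|)$ within an angle $\pi$ of the ray. This gives (B2) again. Thus $\lambda$ is an eigenvalue exactly when the 2×2 determinant with columns $q_1,q_2$ vanishes.

## Appendix C: The secular function

*Evaluation.* For either contour let $J(\kappa)=\int e^{i\kappa z}h\,dz$. Integrating the total derivative of $e^{i\kappa z}(z^2+B^2)h$ gives (11). The total derivatives of $e^{i\kappa z}(z\pm iB)h$ give

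$$\int e^{i\kappa z}h\,q_{1,2}\,dz=\frac{i\kappa}{2B}(BJ\mp J').$$

Inserting (5), with $(B+b)/2B=1/(1+\epsilon)$ and $(B-b)/2B=\epsilon/(1+\epsilon)$, we obtain

$$\int e^{i\lambda z}hA\,(q_1,q_2)\,dz=\frac i{2(1+\epsilon)}\sum_\pm e^{\pm i\theta}\mathbf w_\pm[J].$$

The loop gives $J=2\pi iJ_1$. Since $h\sim1/z$, the ray gives $-J_2$ plus a multiple of $J_1$.

Put $\mathbf m_\pm=\mathbf w_\pm[J_1]$ and $\mathbf n_\pm=\mathbf w_\pm[J_2]$. The Wronskian and the identity $4\epsilon B=1-\epsilon^2$ give

$$\mathbf m_+\wedge\mathbf n_+=\mathbf m_-\wedge\mathbf n_-=2\epsilon B(gv-\lambda)\equiv w.\tag{C1}$$

With $\mathbf m=\sum_\pm e^{\pm i\theta}\mathbf m_\pm$ and $\mathbf n=\sum_\pm e^{\pm i\theta}\mathbf n_\pm$, we then have $\Delta=\mathbf m\wedge\mathbf n$. This is the stationary determinant, up to a nonzero constant. A circuit around $[-1,1]$ adds $2\pi i\,\mathbf m$ to $\mathbf n$, so $\Delta$ is single valued.

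The zeros of $\Delta$ are thus the eigenvalues of $L$ outside $[-1,1]$, and in particular they are real. This extends to $T=1$ by Hurwitz's theorem. It extends to all real $T$ because $T\leftrightarrow R$, $\lambda\to-\lambda$ changes $\Delta$ only by a sign.

At $T=1$, where $J_1=e^{-B\kappa}$, one finds

$$\Delta=2B(\lambda-v)\,\big|e^{B+i\theta}-\epsilon e^{-B-i\theta}\big|^2.\tag{C2}$$

This gives the spectra of $L_1$ and $L_0=-\overline{L_1}$. It also settles the remaining claims for $T=0,1$, so we now exclude these values.

*A norm identity.* Let $L\varphi=\lambda\varphi$ with real $\lambda\ne\pm1$. The relation $\langle\varphi,[L,(X-z)^{-1}]\varphi\rangle=0$ reads

$$G(z)\,\overline{G(\bar z)}=\sum_j\frac{|\varphi_j|^2}{(x_j-z)^2}.$$

As $z\to\pm i\infty$, we have $A'/A=\mp i+O(1/z)$ and $zG'\to0$. The stationary form of (B1) then gives $i(\lambda\mp1)zG\to T\alpha_1+R\alpha_2$. Hence

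$$|T\alpha_1+R\alpha_2|^2=(\lambda^2-1)\|\varphi\|^2.\tag{C3}$$

In particular, $L$ has no eigenvalue in $(-1,1)$.

*The zeros are simple.* By (C3), no nonzero null vector at $\lambda=V_n$ has $T\alpha_1+R\alpha_2=0$. The null space is therefore one dimensional.

At a multiple zero there would then be an analytic $\alpha(\lambda)\ne0$ making both integrals $O((\lambda-V_n)^2)$. The derivative $\partial_\lambda f$ at $V_n$ would be entire and, by Cauchy's estimate, would obey (B2). It would give $\varphi_1\in\ell^2$ with $(L-V_n)\varphi_1=\varphi$, which is impossible for self-adjoint $L$.

*There are no zeros inside the band.* Suppose $\Delta(s\pm i0)=0$ with $|s|<1$. Since $\mathrm{Im}\,\Delta(s+i0)=\pi\,\mathbf m_+\wedge\mathbf m_-$, the real vectors $\mathbf m_\pm$ are parallel. We claim that $\mathbf m_\pm\wedge\mathbf n=0$.

This is clear if $\mathbf m\ne0$ or if $\mathbf m_\pm=0$. Otherwise $\mathbf m_-=-e^{2i\theta}\mathbf m_+$ with $e^{2i\theta}$ real, and (C1) gives $\mathbf m_+\wedge\mathbf n=w(e^{i\theta}-e^{-3i\theta})=0$.

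Thus some $\alpha\ne0$ annihilates $\mathbf m_+$, $\mathbf m_-$ and $\mathbf n$. Integrate the $+$ term of (5) from the far end of $C_1$, and the $-$ term from the far end of $C_2$. Both primitives are single valued, and their sum has zero finite part at $-iB$. The construction of Appendix B then yields an eigenvalue $s$, contradicting (C3).

## Appendix D: Long-time asymptotics

Let $\mathrm{Im}\,\xi$ be bounded and let $\mathrm{Re}\,s$ lie in a compact set avoiding $\pm1$. Each entry of (10) is a sum of two integrals containing $e^{i\kappa z-iz^2/2t}$, with $\kappa=\kappa_\pm=s\pm1$. We reduce them to two types.

*Slow integrals* are those over $C_0$, over $C_1$ if $\kappa>0$, and over $C_2$ if $\kappa<0$. They converge exponentially without the Gaussian, which can therefore be expanded in powers of $1/t$.

*Fast integrals* are those over $C_\uparrow=C_2-C_1-C_0$ if $\kappa>0$, and over $C_\downarrow=C_2-C_1$ if $\kappa<0$. These contours pass above and below the cut, respectively. Each can be moved to the steepest descent line through $z=t\kappa$, where it contributes the row

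$$\sigma_\pm\Big(1+O(t^{-1}),\ \frac T{t\kappa_\pm}+O(t^{-2}),\ \frac R{t\kappa_\pm}+O(t^{-2})\Big),\tag{D1}$$

$$\sigma_\pm=\pm\tfrac i2\sqrt{2\pi t}\;e^{-i\pi/4+it(s^2+1)/2}\,e^{\pm i(\xi+\theta)}.$$

We show that, up to a nonvanishing factor,

$$D\propto e^{i(\xi+\theta)}d_+-e^{-i(\xi+\theta)}d_-,\tag{D2}$$

with $d_\pm$ as follows.

*Supersonic rays.* For $s>1$ use the rows $C_0,C_1,C_\uparrow$. For $s<-1$ use $C_0,C_2,C_\downarrow$. Let $I_0,I_1,I_2$ be the limiting columns of the two slow rows, so that $I_1\wedge I_2\propto\Delta$. From $zq_1=T+iBq_1$ and $zq_2=R-iBq_2$ we get

$$\partial_sI_1=iTI_0-BI_1,\qquad \partial_sI_2=iRI_0+BI_2.$$

Therefore $-T\,I_0\wedge I_2+R\,I_0\wedge I_1=i\,\partial_s(I_1\wedge I_2)$. Expansion along the fast row gives

$$d_\pm=\big(1+O(t^{-1})\big)\Delta(s)+\frac1t\Big[\Delta_1(s)+\frac{i\Delta'(s)}{s\pm1}\Big]+O(t^{-2}).$$

The function $\Delta_1$ comes from the slow rows and is the same for both signs.

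Away from the $V_n$ we have $d_-/d_+=1+O(1/t)$, so the zeros of $D$ form a lattice. Near $V_n$ put $y=\xi-V_nt$. Since $\Delta'(V_n)\ne0$ and $1/(V_n\pm1)=b_n(V_n\mp1)$,

$$t\,d_\pm=\Delta'(V_n)\,(y-y_n\mp ib_n)+O(1/t)$$

for bounded $y$, with a constant $y_n$. All zeros of $D$ are real, so $|d_+|=|d_-|$ at each of them. This forces $y_n$ to be real. Then (D2) becomes

$$b_n\cos(\xi+\theta)-(y-y_n)\sin(\xi+\theta)=O(1/t),$$

which is the soliton (5).

The same expansion gives

$$\frac{d_-}{d_+}=\frac{y-y_n+ib_n}{y-y_n-ib_n}\big(1+O(1/t)\big)$$

uniformly for real $s$ near $V_n$. Crossing a soliton therefore changes the displacement by one spacing, which matches the jump of (14).

*Subsonic rays.* Now $\kappa_-<0<\kappa_+$. Write $C_1=C_2-C_\downarrow$ in the $-$ term and $C_2=C_1+C_0+C_\uparrow$ in the $+$ term. The first column of (10) is then $(0,-\sigma_-,\sigma_+)+O(1)$. The other two columns equal their slow parts up to $O(t^{-1/2})$.

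In the cofactor of $\sigma_+$, the ray is $C_1$ for $\kappa_+$ and $C_2$ for $\kappa_-$. This is the continuation of the stationary determinant from $s>1$ through the lower half plane. The cofactor of $\sigma_-$ differs by the loop integral at $\kappa_+$, and is the continuation through the upper half plane. Hence

$$d_\pm=\Delta(s\mp i0)+O(t^{-1/2}).$$

These limits are nonzero and complex conjugate. In both regions, Rouché's theorem now gives (15) modulo $\pi$.

*The integer part.* Vary $T$ continuously to $1$ at fixed $b$ and $\theta$. The eigenvalues $x_j(t)$ vary continuously. The estimates above are uniform in $T$ if $|s|<1$, or if $|s|$ exceeds $\|L\|$ along the whole path. For large $t$, the undetermined multiple of $\pi$ is then constant along the path.

At $T=1$ the solution is a single soliton, and (C2) shows that this multiple is zero. The remaining supersonic rays are reached by crossing solitons.

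## Appendix E: Counting the solitons

Since $P>0$, $N(a)$ is nondecreasing. It vanishes for $a\le0$ because $L_0\le1$. It is lower semicontinuous, and hence continuous from the left.

*Upper bound.* Consider the unitary operator $S=(X-iB)(X+iB)^{-1}$ and the vector $\psi_j=1/(x_j-iB)$. Comparing matrix elements gives

$$S^\dagger L_aS=L_{a-1}+2B\,\psi\psi^\dagger .$$

The last term has rank one. So $N(a)\le N(a-1)+1$, and thus $N(a)\le\lceil a\rceil$ for $a>0$.

*Thresholds.* Set $T=a$ in (13) and let $\kappa=\lambda-1\to0^+$. At $\kappa=0$ we have $\mathbf m_-=-(1+\epsilon)(T,R)$. For $M=M(R,1,\zeta)$ we use the relations $M'=R\,M(R+1,2,\zeta)$ and $M-M'=T\,M(R,2,\zeta)$. They give

$$\Delta=C\,F(a)\ln\kappa+H(a)+O(\kappa\ln\kappa),\qquad C=4B(1+\epsilon)e^{-2B},$$

with $H$ continuous. The remainder obeys the same bound after applying $\kappa\partial_\kappa$.

Where $F(a)\ne0$, no zero of $\Delta$ can approach $\lambda=1$, so $N$ is locally constant in $a$ and $\theta$. By left continuity, $N$ is independent of $\theta$ for all $a$. We choose $\theta=\pi/4$.

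Let $a_0\ge0$ be a zero of $F$. Then $a_0=0$ or $a_0\ge1$, so $w=2\epsilon B[(2a_0-1)v-1]\ne0$. By (C1) the vectors $\mathbf m_\pm$ are nonzero, and $F(a_0)=0$ means $\mathbf m_-=\mu\,\mathbf m_+$ with real $\mu$. Hence

$$H(a_0)=w(\mu+1/\mu)\ne0.$$

For $a$ near $a_0$, there is therefore a zero at small $\kappa$ exactly when $FH>0$. At such a zero $C|F|\simeq|H/\ln\kappa|\gg\kappa|\ln\kappa|$. So $\partial_\kappa\Delta$ has the sign of $F$ there, and the zero is unique.

Thus $N(a)=N(a_0)+1$ where $FH>0$, and $N(a)=N(a_0)$ otherwise. Monotonicity forces $FH<0$ to the left of $a_0$. Consequently $N$ increases by one at $a_0$ exactly when $F$ changes sign.

## Appendix F: Expansion for shallow solitons

Let $\delta=1/2B$. Then $\delta=2\epsilon/(1-\epsilon^2)$ and $(1+\epsilon)\delta=\nu$. With $\zeta=\kappa/\delta$, we use the independent solutions

$$J_-=e^{-\zeta/2}U(R,1,\zeta),\qquad J_+=e^{\zeta/2}U(T,1,e^{-i\pi}\zeta).$$

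This change of basis multiplies $\Delta$ by a constant. We also need the expansion [18, §13.7]

$$U(a,1,\zeta)\sim\zeta^{-a}\sum_k\frac{(a)_k^2}{k!\,(-\zeta)^k},\qquad|\arg\zeta|<\tfrac{3\pi}2 .$$

Let $\lambda$ lie in a compact subset of the closed upper half plane avoiding $\pm1$. The term $\mathbf w_-[J_-]\wedge\mathbf w_+[J_+]$ then exceeds the other terms of $\Delta$ by at least a factor $e^{2B}$, up to powers of $B$. We insert into (12)

$$\frac{\kappa J_-'}{J_-}=-\frac\zeta2-R+\frac{R^2}\zeta+\dots,\qquad \frac{\kappa J_+'}{J_+}=\frac\zeta2-T-\frac{T^2}\zeta+\dots$$

With $\zeta_\pm=(\lambda\pm1)/\delta$, the result is

$$\ln\Delta\sim\text{const}+T\ln(\lambda-1)+R\ln(\lambda+1)-\frac{T^2+\epsilon T}{\zeta_-}+\frac{R^2+\epsilon R}{\zeta_+}+\ln(1+TR\,\chi_+\chi_-)+\dots\tag{F1}$$

The dots are higher powers of $1/\zeta_+$ alone or of $1/\zeta_-$ alone. The functions $\chi_\pm$ come from the ratios of the components of $\mathbf w_\pm$:

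$$\chi_-=\frac1{\zeta_-}+\frac{g+\epsilon}{\zeta_-^2}+\frac{g^2+R^2}{\zeta_-^3}+O(\delta^4),\qquad \chi_+=\frac1{\zeta_+}+\frac{g-\epsilon}{\zeta_+^2}+\frac{g^2+T^2}{\zeta_+^3}+O(\delta^4).$$

For small $\nu$ the spectrum of $L$ lies below $2$, so $\mathcal T=0$ for $s\ge2$. All coefficients in (F1) are real. Hence $\mathcal T(s)=T$ to every order in $\nu$ for $|s|<1$.

*Bulk velocities.* We have $\int_0^\infty\mathcal T\,ds=\pi^{-1}\mathrm{Im}\int_0^2\ln\Delta\,d\lambda$. The singularities on the real axis are at most logarithmic. The path can thus be moved into the upper half plane, where (F1) is uniform. The integral equals $T$ minus the residue at $\lambda=1$ of the rational terms of the series.

The required residues are

$$\mathrm{Res}\,\chi_+\chi_-=\frac{\delta^2}2-\frac{\epsilon\delta^3}2+\frac{1-2TR}8\,\delta^4+O(\delta^5),\qquad \mathrm{Res}\,(\chi_+\chi_-)^2=-\frac{\delta^4}4+O(\delta^5).$$

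Using $(T^2+\epsilon T)\delta=T^2\nu+TR\,\epsilon\delta$, we find

$$\int_0^\infty\mathcal T\,ds=T+T^2\nu+TR\Big[\epsilon\delta-\frac{\delta^2}2+\frac{\epsilon\delta^3}2-\frac{\delta^4}8\Big]+\frac{T^2R^2}8\delta^4+O(\nu^5).$$

Substituting $\delta=2\epsilon/(1-\epsilon^2)$ shows that the bracket is $O(\epsilon^6)$. This proves the first formula in (19). The second follows from the symmetry $T\leftrightarrow R$, $\lambda\to-\lambda$.

*Soliton velocities.* Put $\lambda=1+\delta\zeta$, with $\zeta$ fixed near the positive axis. The same term of $\Delta$ dominates, and $\mathbf w_+[J_+]\propto(O(\delta),1)$. For $U=U(R,1,\zeta)$ we have the contiguous relation $(\zeta-T)U-\zeta U'=U(-T,1,\zeta)$. It gives

$$\mathbf w_-[J_-]=e^{-\zeta/2}\big(U(-T,1,\zeta)+O(\delta),\ O(1)\big).$$

The secular equation thus becomes $U(-T,1,\zeta)=O(\delta)$.

For $T>0$, the function $U(-T,1,\zeta)$ has exactly $\lceil T\rceil$ positive zeros, all simple [18, §13.9]. By Rouché's theorem each gives a zero of $\Delta$, and the bound of Appendix E excludes any others. This proves (20).
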